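\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation and remarks}[theorem]{Notation and Remarks}
\def\P{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\tR{{\widetilde R}}
\def\tX{{\widetilde X}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{On projective varieties contained in many hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

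\begin{abstract}
E. Park found the three largest values of the number of independent hypersurfaces of degree $m$ through a nondegenerate variety of dimension $n$ and codimension $c$, together with the varieties attaining them. We continue this list through the whole range governed by varieties of degree at most $c+3$, and one step beyond it. For $n\ge2$ and large $c$ and $m$, this gives the first $\binom n2+5n+2$ values. The main step is the exact determination of the Hilbert functions of varieties of degree $c+3$, in every dimension and characteristic and with arbitrary singularities. We also prove a sharp bound in terms of the degree and the sectional genus in all degrees up to $2c-1$, and classify the varieties lying on exactly $\binom{c+1}{2}-4$ independent quadrics for $c\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent We work over an algebraically closed field $K$ of any characteristic. Let $X\subset\P^{n+c}$ be a nondegenerate integral variety of dimension $n\ge1$, codimension $c\ge2$ and degree $d$. We write $R_X$ for its homogeneous coordinate ring, $\depth(X)$ for the depth of $R_X$, and $g$ for the arithmetic genus of a general curve section. ACM stands for arithmetically Cohen-Macaulay.

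For $m\ge2$ put $a_m(X)=h^0(\cI_X(m))$, and let $\delta_{n,c,m}(k)$ be the $k$th largest value of $a_m$ for fixed $n$ and $c$. Problem A of E. Park \cite{P1} asks for these numbers and for the varieties which attain them. The largest one is
\[
F(n,c,m)=\binom{m+n+c}{m}-\binom{m+n}{n}-c\binom{m+n-1}{n},
\]
and it is convenient to work with the difference
\[
e_m(X):=F(n,c,m)-a_m(X).
\]
Let $z$ be a variable and $u=1-z$. For $0\le i\le n+1$, let $\beta_i$ be the coefficient of $z^m$ in $z^2/u^{n+1-i}$. Thus $\beta_i=\binom{m+n-2-i}{n-i}>0$ for $i\le n$, while $\beta_{n+1}$ is $1$ for $m=2$ and $0$ for $m\ge3$. Put
\[
\gamma_s=\beta_0+\cdots+\beta_{s-1}.
\]
The following theorem collects what is known. Its first part contains earlier results of G. Castelnuovo and G. Fano on quadrics and of J. Harris and S. L'vovsky on curves.

\begin{theorem}[E. Park]\label{thm:known}
(1) (\cite[Theorem 1.3]{P1}) The three smallest values of $e_m$ are $0$, $\gamma_1$ and $\gamma_2$. The first characterizes $d=c+1$. The second characterizes $d=c+2$ with depth $n+1$. For $m\ge3$, the third characterizes $d=c+2$ with depth $n$; for $m=2$ and $c\ge3$ one has to add the ACM varieties of degree $c+3$.

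(2) (\cite[Theorem 1.3]{P2}) Let ${\rm char}\,K=0$ and $c\ge4$. Then $e_2(X)=3$ exactly in the following cases: $d=c+2$ and $\depth(X)=n-1$; $d=c+3$ and a general curve section has regularity $4$; $d=c+3$, $g=1$ and $\depth(X)=n$; $d=c+4$ and $X$ is ACM.
\end{theorem}

The fourth value for $m\ge3$ is discussed in \cite[Remark 4.7]{P1}. According to \cite[Remark 4.6]{P1}, the obstacle to going further is the lack of an analogue in degree $c+3$ of the theory of Hoa, St\"uckrad and Vogel \cite{HSV} in degree $c+2$. Curves and surfaces of degree $c+3$ were studied by Brodmann and Schenzel \cite{BS1,BS2}. In this paper we find the Hilbert functions in all dimensions.

Put $r=d-c-1$. Writing $H_M$ for the Hilbert series of a graded module $M$, we define a polynomial $\theta_X(z)$ by
\begin{equation}\label{eq:theta}
H_{R_X}=\frac{1+(d-1)z-z\,\theta_X}{u^{n+1}},\qquad\mbox{so that}\qquad
\sum_{m\ge2}e_m(X)z^m=\frac{z(r-\theta_X)}{u^{n+1}}.
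\end{equation}
Then $\theta_X(0)=r$, $\theta_X(1)=0$ and $\theta_X'(1)=-g$. We say that $X$ has \textit{type} $(s)$, $(s,t)$ or $[s,\ell]$ if $\theta_X$ is as in the following table. The last two columns are consequences of (\ref{eq:theta}).
\[
\begin{array}{|c|c|c|c|}\hline
\mbox{type}&\theta_X&d&e_m(X)\\\hline
(s)&u^s&c+2&\gamma_s\\
(s,t)&u^s+u^t&c+3&\gamma_s+\gamma_t\\
{[s,\ell]}&u^s(2+\ell z)&c+3&2\gamma_s-\ell\beta_s\\\hline
\end{array}
\]
The following types are called \textit{admissible} for $(n,c)$:
\begin{enumerate}
\item[(a)] $(s)$ with $1\le s\le\min\{n+1,c\}$;
\item[(b)] $(s,t)$ with $1\le s\le t\le n+1$, provided that $t-s\le1$ and $s\le c-1$, or $t-s\in\{2,3\}$ and $s\le c-2$, or $(c,s,t)=(3,1,5)$;
\item[(c)] $[s,\ell]$ with $2\le s\le\min\{n+1,c\}$ and $\ell\ge1$, provided that $\ell=1$ or $c$ is a sum of $s$ positive integers of which exactly $\ell$ are equal to $1$.
\end{enumerate}

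We can now state the main result.

\begin{theorem}\label{thm:main}
Let $n\ge1$, $c\ge3$ and $m\ge2$. Put $\tau=3\beta_0+\beta_1$ if $c\ge4$, and $\tau=3\beta_0$ if $c=3$. Consider the set of integers
\begin{equation}\label{eq:list}
0,\quad \gamma_s,\quad \gamma_s+\gamma_t,\quad 2\gamma_s-\ell\beta_s,\quad 3\beta_0,\quad \tau,
\end{equation}
where $(s)$, $(s,t)$ and $[s,\ell]$ run over the admissible types. Let $\varepsilon_1<\cdots<\varepsilon_\nu=\tau$ be its members not exceeding $\tau$.
\begin{enumerate}
\item[(1)] $\delta_{n,c,m}(k)=F(n,c,m)-\varepsilon_k$ for all $1\le k\le\nu$.
\item[(2)] Every $X$ of degree $c+2$ or $c+3$ has an admissible type, so that $e_m(X)$ is given by the table. If $d\ge c+4$, then $e_m(X)=3\beta_0$ or $e_m(X)\ge\tau$.
\item[(3)] Suppose that $c\ge5$, or that $c=4$ and $m\ge3$. The varieties with $d\ge c+4$ and $e_m(X)\le\tau$ are exactly the following:
\begin{enumerate}
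\item[(i)] $d=c+4$ and $X$ is ACM;
\item[(ii)] $d=c+4$, $g=2$ and $\depth(X)=n$;
\item[(iii)] $m=2$, $d=c+4$, $g\le1$, and $X\cup\Lambda$ is ACM for some $n$-plane $\Lambda$;
\item[(iv)] $m=2$, $d=c+5$ and $X$ is ACM.
\end{enumerate}
In case (i) we have $e_m(X)=3\beta_0$, and in the other cases $e_m(X)=\tau$.
\end{enumerate}
\end{theorem}

For $n\ge2$, $c\ge2n$ and $m\gg0$, one has $\nu=\binom n2+5n+2$ (see Example \ref{ex:count}). Theorem \ref{thm:main} rests on two results. The first one settles degree $c+3$.

\begin{theorem}\label{thm:c+3}
Let $n\ge1$ and $c\ge2$. Every $X\subset\P^{n+c}$ of degree $c+3$ has an admissible type $(s,t)$ or $[s,\ell]$, and all these types occur. Moreover,
\[
(\depth(X),\reg(X))=\begin{cases}(n+2-t,\ 3)&\mbox{for type $(s,t)$,}\\ (n+2-s,\ 4)&\mbox{for type $[s,\ell]$.}\end{cases}
\]
In particular, $X$ satisfies the Eisenbud-Goto inequality $\reg(X)\le d-c+1$.
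\end{theorem}

The second one applies to arbitrarily large $r$. For $d\le2c+1$, the ACM varieties are those with $g=r$, and they have $e_m(X)=r\beta_0$. For all other varieties we prove the following, where $\binom an=0$ for $a<n$.

\begin{theorem}\label{thm:genus}
Suppose that $d\le2c$ and $b:=r-g\ge1$. Then
\begin{equation}\label{eq:bound}
e_m(X)\ge(r+1)\beta_0-\binom{m+n-2-b}{n}\quad\mbox{for all $m\ge2$.}
\end{equation}
If $d\le2c-1$, then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] equality holds for $m=2$, that is, $a_2(X)=\binom{c+1}{2}-r-1$;
\item[(ii)] equality holds for all $m\ge2$;
\item[(iii)] $b=1$ and $\depth(X)=n$, or $X\cup\Lambda$ is ACM for some $n$-plane $\Lambda$.
\end{enumerate}
They imply $\depth(X)=n$, and for $n\ge2$ they follow from equality for any single $m\ge2$. Such varieties exist for all $n\ge1$ and $0\le g<r\le c-2$.
\end{theorem}

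For quadrics we obtain the case following Theorem \ref{thm:known}.(2).

\begin{corollary}\label{cor:quadrics}
Let $c\ge5$. Then $a_2(X)=\binom{c+1}{2}-4$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $d=c+2$ and $\depth(X)=n-2$;
\item[(ii)] $d=c+3$, $g=1$ and $\depth(X)=n-1$;
\item[(iii)] $d=c+3$, $g=0$, $\depth(X)=n$ and $\reg(X)=3$;
\item[(iv)] $X$ lies on the $(n+1)$-fold scroll $S(0,\ldots,0,1,1,c-2)$, and its strict transform in the corresponding projective bundle has class $\mathsf H+3\mathsf F$, where $\mathsf H$ and $\mathsf F$ are the hyperplane and fibre classes;
\item[(v)] $X$ is as in (ii), (iii) or (iv) of Theorem \ref{thm:main}.(3).
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{thm:c+3} is divided according to the sectional genus. In Section 2 we treat $g=r-1$, and reduce the case $g=0$ to projections of scrolls. In Section 3 we compute the Hilbert function of such a projection from vector bundles on $\P^1$. For a projection from a line, everything is governed either by a partition of $c$ or by a single $2\times3$ matrix of linear forms, however large $n$ and $c$ are. Section 4 completes the proof of Theorem \ref{thm:c+3}. Theorems \ref{thm:genus} and \ref{thm:main} are proved in Sections 5 and 6.

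\begin{remark}
We do not solve Problem A for every $k$. For $m\gg0$, going beyond $k=\nu$ calls for the Hilbert functions in degree $c+4$, and Theorem \ref{thm:genus} describes only the extremal ones among them.
\end{remark}

\section{Projections of arithmetically Cohen-Macaulay varieties}

\noindent We first fix notation and list the known results which will be used.

\begin{notation and remarks}\label{nr:basic}
Let $P$ be the coordinate ring of $\P^{n+c}$. Let $X=X_n\supset\cdots\supset X_0$ be a general flag of linear sections, and put $C=X_1$ and $\Gamma=X_0$.
\smallskip

\noindent(A) Set $e_1=0$. The sequences $0\to\cI_{X_l}(-1)\to\cI_{X_l}\to\cI_{X_{l-1}}\to0$ give
\begin{equation}\label{eq:section}
e_m(X_l)\ge e_{m-1}(X_l)+e_m(X_{l-1})\quad\mbox{for $l,m\ge2$.}
\end{equation}
They also show that if $H^1_*(\cI_{X_l})=0$ for some $l\ge1$, then the same holds for all larger $l$. In that case $R_{X_{l-1}}$ is the quotient of $R_X$ by a regular sequence of linear forms.
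\smallskip

\noindent(B) If $0\le k\le c$ and $r\ge k$, then $e_m(X)\ge k\beta_0$ \cite[Proposition 4.2]{P1}. If $r\le c-1$, then $e_2(X)=r$ if and only if $X$ is ACM \cite[Corollary 4.4]{P1}.
\smallskip

\noindent(C) Let $d\le2c+1$. Then $H^1(\cO_C(m))=0$ for $m\ge1$, and $C$ is ACM as soon as it is linearly normal \cite[Proposition 3.1]{P1}. By Riemann-Roch,
\begin{equation}\label{eq:curve}
h^1(\cI_C(1))=r-g,\qquad e_m(C)=rm-g-h^1(\cI_C(m)).
\end{equation}
Hence $g\le r$, and by (A) equality holds if and only if $X$ is ACM. In that case $\theta_X=ru$ and $\reg(X)\le3$.
\smallskip

\noindent(D) If $d\le2c$, then the sequence $h^1(\cI_C(m))$, $m\ge1$, decreases strictly until it reaches $0$, and then stays $0$ \cite[Theorem 3.2]{P1}.
\smallskip

\noindent(E) If $d\le2c-1$, then $\Gamma$ is in linearly general position \cite[Remark 2.2]{P1}. By \cite[Theorem 1]{GL}, it imposes independent conditions on quadrics and has property $N_2$: its ideal is generated by quadrics, and their syzygies are generated by linear ones. If $X$ is ACM, then $X$ has property $N_2$ as well.
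\smallskip

\noindent(F) Let $X'\to X$ be the $S_2$-ification. This is a finite morphism from an integral scheme with Serre's property $S_2$, and it is an isomorphism outside a subset of codimension at least $2$. The schemes $X'_l=X'\times_XX_l$ again have property $S_2$ (cf. \cite[Section 1.1]{HL}). So they are integral for $l\ge1$, and $X'_1=C$. For $l\ge2$, the lemma of Enriques-Severi-Zariski gives $H^1(\cO_{X'_l}(m))=0$ for $m\ll0$.
\end{notation and remarks}

The next lemma is an instance of T. Fujita's method of lifting along hyperplane sections \cite{F}. We use $X'$ rather than the normalization, because normality need not pass to general sections in positive characteristic.

\begin{lemma}\label{lem:lift}
Let $d\le2c+1$. Suppose that $n=1$, or that $H^0(\cO_{X'_2}(1))\to H^0(\cO_C(1))$ is surjective. Then $\tR=\bigoplus_mH^0(\cO_{X'}(m))$ is the coordinate ring of an ACM variety $\tX$ of degree $d$, sectional genus $g$ and codimension $c+r-g$. The variety $X$ is the birational projection of $\tX$ from a center disjoint from $\tX$.
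\end{lemma}

\begin{proof}
By \ref{nr:basic}.(C), applied to the linearly normal embedding of $C$, the ring $H^0_*(\cO_C)$ is generated in degree one. If $n\ge2$, it follows that $H^0_*(\cO_{X'_2})\to H^0_*(\cO_C)$ is surjective. So all the maps $H^1(\cO_{X'_2}(m-1))\to H^1(\cO_{X'_2}(m))$ are injective, and Serre vanishing gives $H^1_*(\cO_{X'_2})=0$.

Let $l\ge3$ and assume $H^1_*(\cO_{X'_{l-1}})=0$. Then all the maps $H^1(\cO_{X'_l}(m-1))\to H^1(\cO_{X'_l}(m))$ are surjective, and \ref{nr:basic}.(F) gives $H^1_*(\cO_{X'_l})=0$. Consequently $H^0_*(\cO_C)$ is the quotient of $\tR$ by a regular sequence of linear forms. Thus the domain $\tR$ is Cohen-Macaulay and generated in degree one. It is finite and birational over $R_X$, and the codimension is read off from (\ref{eq:curve}).
\end{proof}

The mapping cone argument in the following proof is taken from the theory of simple projections of varieties with property $N_2$; see \cite{AK,KP} and also \cite{P0}.

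\begin{proposition}\label{prop:simple}
Let $d\le2c+1$ and $g=r-1$. Then there is an integer $t$ with $2\le t\le n+1$ such that
\[
\theta_X=(r-1)u+u^t,\qquad\depth(X)=n+2-t,\qquad\reg(X)\le3.
\]
In particular, $e_m(X)=(r-1)\beta_0+\gamma_t$. If $t\ge3$, then $X$ is the projection from an outer point of an ACM variety $\tX$ of degree $d$ which is not a cone over a variety of dimension less than $t-1$.
\end{proposition}

\begin{proof}
Suppose first that Lemma \ref{lem:lift} applies. Then $\tX$ has codimension $c+1$ and $d\le2(c+1)-1$, so it has property $N_2$. Write $\widetilde P=P[\xi]$ for the coordinate ring of its ambient space. Koszul homology gives exact sequences
\[
\Tor^{\widetilde P}_{i+1}(\tR,K)_{q+1}\longrightarrow\Tor^P_i(\tR,K)_q\stackrel{\xi}{\longrightarrow}\Tor^P_i(\tR,K)_{q+1}.
\]
For $i\le1$ and $q\ge i+2$ the left term is zero. As $\tR$ is a finite $P$-module, the middle term vanishes for large $q$, and hence for all $q\ge i+2$. So the $P$-module $\tR$ is generated by $1$ and $\xi$, with relations of degree two. Therefore $N=\tR/R_X$ is cyclic and its annihilator is generated by linear forms, that is,
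\[
N\cong K[y_1,\ldots,y_j](-1).
\]
Here $j\le n-1$, because $X'\to X$ is an isomorphism in codimension one. Put $t=n+1-j$. The three formulas follow from $0\to R_X\to\tR\to N\to0$ and from \ref{nr:basic}.(C) applied to $\tX$.

If $\tX$ is a cone over a variety of dimension $n_0$, then $\tR$ is a polynomial ring in $n-n_0$ variables over the coordinate ring of the base. The center of projection is not in the vertex, so these variables can be chosen to vanish at it. Then $R_X$ and $N$ are polynomial extensions in the same variables. Hence $j\ge n-n_0$, that is, $n_0\ge t-1$.

This covers $n=1$. It shows that $\theta_C=(r-1)u+u^2$ and that $(R_C)_m=H^0(\cO_C(m))$ for $m\ne1$.

Now suppose that Lemma \ref{lem:lift} does not apply. Then the image of $H^0(\cO_{X'_2}(1))$ is the hyperplane $(R_C)_1$ of $H^0(\cO_C(1))$. So $H^0_*(\cO_{X'_2})$ and its subring $R_{X_2}$ have the same image $R_C$ in $H^0_*(\cO_C)$. By induction on the degree they are equal, and thus $H^1_*(\cI_{X_2})=0$. By \ref{nr:basic}.(A), $R_C$ is the quotient of $R_X$ by a regular sequence of linear forms. The assertions therefore hold with $t=2$.
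\end{proof}

\begin{proposition}\label{prop:rational}
If $5\le d\le2c+1$ and $g=0$, then $X$ is a birational projection of a (possibly singular) rational normal scroll from a center disjoint from the scroll.
\end{proposition}

\begin{proof}
Let $n\ge2$. The surface $X'_2$ has property $S_2$ and contains $C\cong\P^1$ as an ample Cartier divisor. So it is smooth along $C$, and normal. A resolution of $X'_2$ contains a smooth rational curve of positive self-intersection, and is therefore a rational surface. The Leray spectral sequence gives $H^1(\cO_{X'_2})=0$.

Hence Lemma \ref{lem:lift} applies for every $n$, and $\tX$ has minimal degree. Such a variety is a quadric, a cone over the Veronese surface or a rational normal scroll \cite{EH}. The first two have degree at most $4$.
\end{proof}

\section{Projections of rational normal scrolls}

\noindent In this section we describe the quotient of the coordinate ring of a scroll by that of its projection. The use of the kernel bundle of the evaluation map goes back to \cite{GLP}, and for scrolls to \cite{Be}.

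\begin{notation and remarks}\label{nr:scroll}
(A) Let $X$ be as in the conclusion of Proposition \ref{prop:rational}, with $r\ge1$. The coordinate ring of the scroll is $\tR=\bigoplus_mH^0(S^m\cE)$ for a globally generated bundle $\cE$ of rank $n$ and degree $d$ on $\P^1$. The space $V=(R_X)_1$ generates $\cE$. The kernel of $V\otimes\cO\to\cE$ has rank $c+1$, degree $-d$ and no sections. So it has the form $\cL\oplus\cO(-1)^{c+1-\rho}$, where
\[
\cL=\bigoplus_{i=1}^\rho\cO(-1-r_i),\qquad r_i\ge1,\qquad r_1+\cdots+r_\rho=r.
\]
Put $\cG=(V\otimes\cO)/\cO(-1)^{c+1-\rho}$. This is a globally generated bundle of rank $n+\rho$ and degree $c+1-\rho$ with $H^0(\cG)=V$, and there is an exact sequence
\begin{equation}\label{eq:LGE}
0\to\cL\to\cG\to\cE\to0.
\end{equation}

\noindent(B) Put $N=\tR/R_X$. The ring $\tR$ is Cohen-Macaulay of regularity one, with Hilbert series $(1+(d-1)z)/u^{n+1}$. Also $N_1\ne0$ and $\dim N\le n$. Therefore
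\begin{equation}\label{eq:N}
\theta_X=z^{-1}u^{n+1}H_N,\qquad\depth(X)=\depth N+1,\qquad\reg(X)=\reg N+2.
\end{equation}
For the last formula when $\reg N=1$, note that $\reg(X)\ge\reg(\Gamma)\ge3$ whenever $r\ge1$.
\smallskip

\noindent(C) Conversely, take any exact sequence of vector bundles (\ref{eq:LGE}) with $\cL$ and $\cG$ as described in (A). Then $V=H^0(\cG)$ has dimension $n+c+1$, injects into $H^0(\cE)$ and generates $\cE$. So it generates a subalgebra of $\tR$ over which $\tR$ is finite. This subalgebra is the coordinate ring of a nondegenerate $n$-fold $X\subset\P^{n+c}$. If $\dim N\le n$, then $X$ has degree $c+1+r$ and (\ref{eq:N}) holds.
\smallskip

\noindent(D) We write $\cG=\cO^j\oplus\cG'$ with $\cG'$ ample. Let $Q=K[y_1,\ldots,y_j]\subset P$ be the subring generated by $H^0(\cO^j)$.
\end{notation and remarks}

\begin{lemma}\label{lem:koszul}
There are isomorphisms, compatible with the action of $P$,
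\[
N_m\cong\coker\left(H^1({\textstyle\bigwedge^2}\cL\otimes S^{m-2}\cG)\to H^1(\cL\otimes S^{m-1}\cG)\right).
\]
As a graded $Q$-module, $N$ has the following form for $r\le2$.
\begin{enumerate}
\item[(1)] If $\cL=\cO(-2)$, then $N\cong Q(-1)$.
\item[(2)] If $\cL=\cO(-3)$, then $N\cong Q(-1)^2\oplus Q(-2)^\ell$, where $\ell$ is the number of summands $\cO(1)$ of $\cG'$.
\item[(3)] Let $\cL=\cO(-2)^2$, and let $\lambda,\mu$ be coordinates on $\P^1$. Write the component $\cL\to\cO^j=Q_1\otimes\cO$ as $(f_1,f_2)$, where
\[
f_i=\phi_{i1}\lambda^2+\phi_{i2}\lambda\mu+\phi_{i3}\mu^2,\qquad\phi_{ik}\in Q_1.
\]
Then $N\cong\coker(\phi:Q(-2)^3\to Q(-1)^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal K_m$ be the kernel of $S^m\cG\to S^m\cE$. The map $S^mV\to H^0(S^m\cG)$ is onto and $H^1(S^m\cG)=0$, so $N_m=H^1(\mathcal K_m)$. The Koszul complex gives an exact sequence
\[
{\textstyle\bigwedge^2}\cL\otimes S^{m-2}\cG\to\cL\otimes S^{m-1}\cG\to\mathcal K_m\to0.
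\]
Since $H^1$ is right exact on a curve, the first assertion follows.

If $\cL$ has rank one, we get $N=\bigoplus_{i\ge0}H^1(\cL\otimes S^i\cG')\otimes Q(-1-i)$. All summands of $S^i\cG'$ have degree at least $i$, which gives (1) and (2).

For (3), consider the surjection of algebras $S^\bullet\cG\to Q\otimes\cO$. Its kernel is a sum of line bundles of positive degree. So it induces an isomorphism on the target of the map in the first assertion, and a surjection on its source. Hence $N$ is the cokernel of
\[
(-f_2,f_1):\ H^1(\cO(-4))\otimes Q(-2)\longrightarrow H^1(\cO(-2))^2\otimes Q(-1).
\]
In the basis of $H^1(\cO(-4))$ dual to $\lambda^2,\lambda\mu,\mu^2$, this is $\phi$ up to the order and the signs of the rows.
\end{proof}

\begin{lemma}\label{lem:matrix}
Let $N$ be the cokernel of a matrix of linear forms $\phi:Q(-2)^3\to Q(-1)^2$, and let $w$ be the dimension of the $K$-span of its columns. Write $H_N=z\pi/u^j$. The possibilities are:
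\[
\begin{array}{|c|c|c|c|}\hline
{\rm rank}\,\phi&w&\pi&{\rm pd}_QN\\\hline
0&0&2&0\\
1&1,2,3&1+u^w&w\\
2&2&2u&1\\
2&3&u+u^2&2\\
2&3&u^2(2+z)&2\\\hline
\end{array}
\]
The last row occurs exactly when the $2\times2$ minors are coprime. In that row $\reg N=2$, and in the others $\reg N=1$.
\end{lemma}

\begin{proof}
Keep only $w$ independent columns. If the rank equals $w$, the resulting map is injective and $\pi=2-wz$.

If the rank is $1$ and $w\ge2$, the columns are polynomial multiples of one vector with coprime entries. This vector is constant, since otherwise $w=1$. So $N(1)$ is the direct sum of $Q$ and the quotient of $Q$ by $w$ independent linear forms.

If the rank is $2$ and $w=3$, the kernel is freely generated by the vector of signed $2\times2$ minors divided by their greatest common divisor. This vector is not constant, as $w=3$. According as its degree is $1$ or $2$, we get $\pi=2-3z+z^2=u+u^2$ or $\pi=2-3z+z^3=u^2(2+z)$.
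\end{proof}

\begin{proposition}\label{prop:scroll}
Let $X$ be as in \ref{nr:scroll}.(A) with $r\le2$. Then $X$ has an admissible type. If $r=2$, its depth and regularity are as in Theorem \ref{thm:c+3}. Conversely, every admissible type other than $(1,5)$ arises in this way.
\end{proposition}

\begin{proof}
Suppose that $\cL$ has rank one. Then $\cG'$ has degree $c$ and rank $s=n+1-j$, so $1\le s\le\min\{n+1,c\}$. By Lemma \ref{lem:koszul} and (\ref{eq:N}), $X$ has depth $j+1=n+2-s$. Its type is $(s)$ if $r=1$. If $r=2$, it has type $[s,\ell]$ and regularity $4$ when $\ell\ge1$, and type $(s,s)$ and regularity $3$ when $\ell=0$. In the last case $s\le c/2\le c-1$. So all these types are admissible.

Every ample $\cG'$ of degree $c$ and rank $s\le n+1$ occurs here. Indeed, $\cG\otimes\cL^{-1}$ is globally generated of rank $n+1\ge2$, so it has a nowhere vanishing section, and $\dim N=j\le n$. By \ref{nr:scroll}.(C), this realizes the types $(s)$, the type $(1,1)$, and the types $[s,\ell]$ with $\ell\ge2$.

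Now let $\cL=\cO(-2)^2$ and put $\sigma=n+1-j$. Then $\cG'$ has rank $\sigma+1$ and degree $c-1$, so $0\le\sigma\le c-2$. By (\ref{eq:N}), $\theta_X=u^\sigma\pi$. The five rows of Lemma \ref{lem:matrix} give the types
\[
(\sigma,\sigma),\quad(\sigma,\sigma+w),\quad(\sigma+1,\sigma+1),\quad(\sigma+1,\sigma+2),\quad[\sigma+2,1].
\]
In the first two cases $\sigma\ge1$, because $\theta_X(1)=0$. The number $\sigma+{\rm pd}_QN$ is at most $\sigma+j=n+1$. It equals $t$ for the types $(s,t)$, and $s$ for the type $[s,1]$. Hence all five types are admissible. The depth and regularity follow from (\ref{eq:N}) and the Auslander-Buchsbaum formula.

It remains to realize the other types. Fix $0\le\sigma\le c-2$, an ample bundle $\cG'$ of rank $\sigma+1$ and degree $c-1$, and a matrix $\phi$ in $j=n+1-\sigma$ variables. Put
\[
\Sigma=\{((\lambda:\mu),(v_1:v_2))\in\P^1\times\P^1\ |\ v_1f_1(\lambda,\mu)+v_2f_2(\lambda,\mu)=0\mbox{ in }Q_1\}.
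\]
A map $\cL\to\cG'$ is a section of the globally generated bundle $\cG'(2)\boxtimes\cO(1)$ of rank $\sigma+1$. If $\dim\Sigma\le\sigma$, a general section has no zero on $\Sigma$, and then $\cL\to\cO^j\oplus\cG'$ is a subbundle. We make the following choices.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|l|c|c|c|}\hline
\mbox{type}&\sigma&\phi&\pi\\\hline
(s,s),\ 2\le s\le c-1&s-1&\left(\begin{smallmatrix}y_1&0&0\\0&0&y_1\end{smallmatrix}\right)&2u\\
(s,s+2),\ 1\le s\le c-2&s&\left(\begin{smallmatrix}y_1&y_2&0\\0&0&0\end{smallmatrix}\right)&1+u^2\\
(s,s+3),\ 1\le s\le c-2&s&\left(\begin{smallmatrix}y_1&y_2&y_3\\0&0&0\end{smallmatrix}\right)&1+u^3\\
(s,s+1),\ 1\le s\le c-1&s-1&\left(\begin{smallmatrix}y_1&y_2&0\\0&0&y_1\end{smallmatrix}\right)&u+u^2\\
{[s,1]},\ 2\le s\le c&s-2&\left(\begin{smallmatrix}y_1&0&y_2\\0&y_2&y_1\end{smallmatrix}\right)&u^2(2+z)\\\hline
\end{array}
\]
The conditions $s,t\le n+1$ ensure that $Q$ has enough variables. In the first three rows $\dim\Sigma\le1\le\sigma$, because $\phi\ne0$. In the last two rows, $\Sigma$ is given by $v_1\lambda^2+v_2\mu^2=0$ together with $v_1\lambda\mu=0$, respectively $v_1\mu^2+v_2\lambda\mu=0$. Both sets are finite. In every row $u$ divides $u^\sigma\pi$, so $\dim N\le n$. Thus \ref{nr:scroll}.(C) produces the required varieties.
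\end{proof}

\section{Varieties of degree $c+3$}

\noindent A \textit{del Pezzo variety} is an ACM variety with $r=1$. To bound $t$ in Proposition \ref{prop:simple} when $g=1$, we need the following fact from Fujita's classification theory \cite{F}. We include a proof by his projection method, so as to cover all characteristics and all singularities.

\begin{lemma}\label{lem:dP}
A del Pezzo variety of degree $d\ge7$ and dimension $n\ge4$ is a cone.
\end{lemma}

\begin{proof}
Let $Y\subset\P^{n+d-2}$ be a del Pezzo variety with $n\ge4$ and $d\ge6$ which is not a cone. It is cut out by quadrics, by \ref{nr:basic}.(E).
\smallskip

\noindent\textit{Step 1. If $Y$ is singular, then $d=6$, $n=4$ and $Y$ contains no $3$-plane.}

The projection from a singular point $q$ is generically finite, and its image has degree at most $d-2$. So the cone $T$ over $Y$ with vertex $q$ is an $(n+1)$-fold of minimal degree $d-2$.

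Suppose that $T$ is a scroll. It is the image of $\P(\cO^j\oplus\cG')$, where $j\ge1$ and $\cG'$ is ample of degree $d-2$ and rank $s=n+1-j$. The strict transform of $Y$ is a prime divisor of class $\alpha\mathsf H+\alpha'\mathsf F$, with $\alpha(d-2)+\alpha'=d$. We have $\alpha\ge1$ because $Y$ is nondegenerate, and $\alpha\le2$ because some quadric contains $Y$ but not $T$. So the class is $\mathsf H+2\mathsf F$ or $2\mathsf H+(4-d)\mathsf F$. Since $4-d<0$, in both cases the equation of the divisor has the form
\begin{equation}\label{eq:divisor}
y_1h_1+\cdots+y_jh_j+h_0,
\end{equation}
where the $y_i$ are the fibre coordinates of $\cO^j$ and the $h_i$ do not involve them. The coefficients $h_1,\ldots,h_j$ are linearly independent. Otherwise one $y_i$ would be absent after a linear change of coordinates, and $Y$ would be a cone.

If $\alpha=1$, we are in the situation of Lemma \ref{lem:koszul}.(1). So $\theta_Y=u^s$, and $s=1$ because $Y$ is ACM. Then $n=j\le h^0(\cO(2))=3$, a contradiction.

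If $\alpha=2$, then $s\ge2$, since for $s=1$ the equation would be divisible by the fibre coordinate of $\cG'$. Also $1\le j\le h^0(\cG'(4-d))$. So the splitting type of $\cG'$ is $(1,d-3)$, $(2,d-4)$ or $(1,1,d-4)$, and $j$ is at most $2$, $2$ or $1$, respectively. Thus $n+1=j+s\le4$, again a contradiction.

Therefore $d=6$ and $T$ is a cone over the Veronese surface. That is, $T={\rm Proj}\,K[x_0,x_1,x_2,y_1,\ldots,y_j]$ with $\deg x_i=1$, $\deg y_i=2$ and $j=n-1$. A form of weighted degree $a$ defines a divisor of degree $2a$ on $T$. So $Y$ has an equation (\ref{eq:divisor}) of weighted degree $3$, in which $h_1,\ldots,h_j$ are independent linear forms in $x_0,x_1,x_2$. Hence $j=3$ and $n=4$. The Veronese surface contains no line, so a $3$-plane in $T$ is the join of the vertex and a point $(x_0:x_1:x_2)$. It does not lie in $Y$, because $h_1,h_2,h_3$ have no common zero.
\smallskip

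\noindent\textit{Step 2. If $Y$ is smooth, then $d=6$.}

Assume $d\ge7$. Passing to a general linear section, we may suppose that $n=4$. Then $K_Y=-3\mathsf H$. Fix $x\in Y$ and let $Y_x$ be the image of the projection from $x$. Its degree divides $d-1$ and is at least $d-2$. So the projection is birational and $\deg Y_x=d-1$. A general curve section of $Y_x$ is the birational image of an integral curve section of $Y$ through $x$, and so has arithmetic genus at least one. By \ref{nr:basic}.(C), $Y_x$ is a del Pezzo variety. It contains a $3$-plane, namely the image of the exceptional divisor of ${\rm Bl}_xY$.

Let $y\in Y_x$, and let $L$ be the corresponding line through $x$. If $L\not\subset Y$, some quadric contains $Y$ but not $L$. So the fibre of ${\rm Bl}_xY\to Y_x$ over $y$ is a reduced point, and $Y_x$ is smooth at $y$. If $L\subset Y$, its normal bundle has degree $1$. On the blow-up of $Y$ along $L$, with exceptional divisor $\mathsf E$, we then have
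\[
(\mathsf H-\mathsf E)^4=d-4+1=d-3.
\]
This number also equals $\deg Y_x-{\rm mult}_yY_x$. So $y$ is a double point of $Y_x$, and in particular not a vertex. Thus $Y_x$ is not a cone.

By Mori's theorem \cite[Theorem V.1.6]{K}, every point of a smooth Fano fourfold lies on a rational curve of anticanonical degree at most $5$. On $Y$ such a curve is a line. Hence $Y_x$ is singular. As $Y_x$ has degree $d-1\ge6$ and contains a $3$-plane, this contradicts Step 1.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:c+3}.} We have $5\le d\le2c+1$, $g\le2$ and $\reg(X)\ge\reg(\Gamma)\ge3$. If $g=2$, then $X$ is ACM of type $(1,1)$ and regularity $3$, by \ref{nr:basic}.(C). If $g=0$, we apply Propositions \ref{prop:rational} and \ref{prop:scroll}.

If $g=1$, Proposition \ref{prop:simple} shows that $X$ has type $(1,t)$ with $2\le t\le n+1$, and gives its depth and regularity. Since $1+t=e_2(X)\le\binom{c+1}{2}$, we have $t\le2$ for $c=2$ and $t\le5$ for $c=3$. Let $c\ge4$ and $t\ge3$. Then $\tX$ is a del Pezzo variety of degree at least $7$. By Lemma \ref{lem:dP}, it has dimension at most $3$ or is a cone over a variety of dimension at most $3$. Hence $t\le4$. In each case the type is admissible.

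By Proposition \ref{prop:scroll}, it only remains to realize the type $(1,5)$ for $c=3$ and $n\ge4$. Project the Segre variety $\P^2\times\P^2\subset\P^8$ of $3\times3$ matrices of rank one from a matrix of rank three. Secant and tangent lines consist of matrices of rank at most two, so the projection is an isomorphism onto its image. The image has $n=4$, $c=3$, $d=6$, $g=1$ and depth one. So its type is $(1,5)$. Taking cones does not change $\theta_X$, and gives all $n\ge4$. \qed

\section{Varieties of given degree and sectional genus}

\noindent This section contains the proof of Theorem \ref{thm:genus}. For varieties of maximal sectional regularity, which have $g=0$, the union with an $n$-plane appears in \cite{BLPS} and \cite{P2}. Here the $n$-plane is obtained, for any $g$, from the syzygies of $\Gamma$.
\medskip

\noindent{\bf Proof of Theorem \ref{thm:genus}.} Let $B_l(m)$ be the coefficient of $z^m$ in
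\[
\frac{(r+1)z^2-z^{b+2}}{u^{l+1}},
\]
so that $B_n(m)$ is the right side of (\ref{eq:bound}). Put $D_l(m)=e_m(X_l)-B_l(m)$. By (\ref{eq:curve}) and \ref{nr:basic}.(D),
\[
e_m(C)\ge rm-g-\max\{0,b+1-m\}=B_1(m).
\]
Moreover $D_l(1)=0$, and (\ref{eq:section}) gives $D_l(m)\ge D_l(m-1)+D_{l-1}(m)$ for $l,m\ge2$. So $D_n(m)\ge0$, which is (\ref{eq:bound}). For $n\ge2$ we also see that $D_n(m)$ is nondecreasing in $m$. Hence equality for one $m$ implies equality for $m=2$.

From now on let $d\le2c-1$. The implication (ii) $\Rightarrow$ (i) is trivial.
\smallskip

(iii) $\Rightarrow$ (ii): If $b=1$ and $\depth(X)=n$, this is the case $t=2$ of Proposition \ref{prop:simple}. Suppose that $A=P/(I_X\cap I_\Lambda)$ is Cohen-Macaulay. A general zero-dimensional section of $X\cup\Lambda$ consists of $\Gamma$ and one more point. By \ref{nr:basic}.(E), these points impose independent conditions on quadrics. So
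\[
H_A=\frac{1+cz+(r+1)z^2}{u^{n+1}}.
\]
The kernel of $A\to R_X$ is $\Hom_A(R_\Lambda,A)$. This module has property $S_2$ and rank one over the polynomial ring $R_\Lambda$, so it is isomorphic to $R_\Lambda(-a)$ for some $a$. It follows that $\depth(X)\ge n$, and equality holds since $X$ is not ACM. Also $H_{R_X}=H_A-z^a/u^{n+1}$. Computing the sectional genus from this series gives $g=r+2-a$. So $a=b+2$, which is (ii).
\smallskip

(i) $\Rightarrow$ (iii): If $b=1$, then $e_2(X)=r-1+t$ by Proposition \ref{prop:simple}. So $t=2$ and $\depth(X)=n$.

Let $b\ge2$. Let $J\subset P$ be the ideal generated by $(I_X)_2$, and let $\bar J\subset\bar P$ be its restriction to the general $\P^c$ spanned by $\Gamma$. All the $X_l$ are nondegenerate, so the restriction $(I_X)_2\to(I_\Gamma)_2$ is injective. By (i), its image is a hyperplane. Since $\Gamma$ has property $N_2$, the module $I_\Gamma/\bar J$ is generated by one quadric $q$, and its annihilator is generated by linear forms. We obtain an exact sequence
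\begin{equation}\label{eq:J}
0\to K[y_1,\ldots,y_j](-2)\to\bar P/\bar J\to R_\Gamma\to0.
\end{equation}
Thus $V(\bar J)=\Gamma\cup\Pi$ for a linear space $\Pi$ of dimension $j-1$. We claim that $j=1$.

If $j=0$, then $(I_C)_3\to(I_\Gamma)_3$ is onto. So $H^1(\cI_C(2))\to H^1(\cI_C(3))$ is injective, and \ref{nr:basic}.(D) forces $H^1(\cI_C(2))=0$. Then (\ref{eq:curve}) gives $e_2(X)\ge e_2(C)=r+b>r+1$, contrary to (i).

If $j\ge2$, then $\Pi$ lies in a component $W$ of $V(J)$ of dimension greater than $n$. The general linear section $W\cap\P^c$ has pure positive dimension and lies in $\Gamma\cup\Pi$, so it equals $\Pi$. Hence $W$ is a linear space. It is a proper subspace because $J\ne0$. So $X\not\subset W$, and the general section $\Gamma$ is disjoint from $W$. But $q$ has a zero on $\Pi$, and this point lies in $V(\bar J,q)=\Gamma$. This contradiction proves the claim.

By (\ref{eq:J}), $\bar P/\bar J$ is a Cohen-Macaulay ring of dimension one and multiplicity $d+1$. Since $\P^c$ is general, $P/J$ has dimension $n+1$ and multiplicity $d+1$. Its quotient by $n+1$ general linear forms has length $d+1$. Therefore $P/J$ is Cohen-Macaulay. In particular $J$ is unmixed, and comparing degrees gives $J=I_X\cap I_\Lambda$ for an $n$-plane $\Lambda$.
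\smallskip

Finally, let $0\le g<r\le c-2$. By \cite[Example 3.7]{P1} with $k=r+2$, there is a smooth curve in $\P^{c+1}$ of genus $g$ and degree $c+1+r$ with $e_2=r+1$. This curve and the cones over it satisfy (i). \qed

\section{Proof of Theorem \ref{thm:main}}

\noindent We now combine the previous sections.
\medskip

\noindent{\bf Proof of Theorem \ref{thm:main}.} (2) For $d=c+3$ this is Theorem \ref{thm:c+3}. Let $d=c+2\ge5$. If $g=1$, then $X$ is ACM of type $(1)$. If $g=0$, then Propositions \ref{prop:rational} and \ref{prop:scroll} apply.

Now let $d\ge c+4$. For $c=3$, \ref{nr:basic}.(B) gives $e_m(X)\ge3\beta_0=\tau$. So assume $c\ge4$, and note that
\begin{equation}\label{eq:tau}
\tau=4\beta_0-\binom{m+n-3}{n}.
\end{equation}
If $d\ge c+5$, then $e_m(X)\ge4\beta_0\ge\tau$. If $d=c+4$, then either $X$ is ACM and $e_m(X)=3\beta_0$, or (\ref{eq:bound}) gives
\begin{equation}\label{eq:c+4}
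e_m(X)\ge4\beta_0-\binom{m+n-5+g}{n}\ge\tau.
\end{equation}

(1) By (2), every value of $e_m$ which is at most $\tau$ appears in (\ref{eq:list}). Conversely, varieties of minimal degree give $0$, and all admissible types occur by Proposition \ref{prop:scroll} and Theorem \ref{thm:c+3}. Cones over a linearly normal smooth curve of genus $3$ and degree $c+4$ give $3\beta_0$. By Proposition \ref{prop:simple}, cones over a smooth curve of genus $2$ and degree $c+4$ in $\P^{c+1}$ give $3\beta_0+\beta_1$. Such a curve is obtained by a general projection from $\P^{c+2}$.
\smallskip

(3) Let $d\ge c+5$. If $m\ge3$, then $e_m(X)\ge4\beta_0>\tau$ by (\ref{eq:tau}). If $m=2$, then $c\ge5$ and $\tau=4$. In this case \ref{nr:basic}.(B) shows that $e_2(X)\le4$ holds exactly in case (iv), and then $e_2(X)=4$.

Let $d=c+4$. The case $g=3$ is (i). If $g=2$, then $e_m(X)=2\beta_0+\gamma_t$ by Proposition \ref{prop:simple}. This is at most $\tau$ exactly when $t=2$, which is (ii). If $g\le1$ and $m\ge3$, the second inequality in (\ref{eq:c+4}) is strict. If $g\le1$ and $m=2$, then $d\le2c-1$. By Theorem \ref{thm:genus}, $e_2(X)=4$ then holds exactly in case (iii). \qed
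\medskip

\noindent{\bf Proof of Corollary \ref{cor:quadrics}.} For $d\ge c+4$, apply Theorem \ref{thm:main}.(3). For $m=2$ all the $\beta_i$ equal $1$. So for $c\ge5$ the admissible types with $e_2=4$ are $(4)$, $(1,3)$, $(2,2)$ and $[3,2]$. By Proposition \ref{prop:simple}, Theorem \ref{thm:c+3} and the formula $g=-\theta_X'(1)$, the first three are characterized by (i), (ii) and (iii). The proof of Proposition \ref{prop:scroll} shows that the type $[3,2]$ occurs exactly when $\cL=\cO(-3)$ and $\cG=\cO^{n-2}\oplus\cO(1)^2\oplus\cO(c-2)$. Subbundles $\cO(-3)\subset\cG$ correspond to prime divisors of class $\mathsf H+3\mathsf F$ on $\P(\cG)$, so this is (iv). \qed

\begin{example}\label{ex:count}
(1) Let $n=3$, $m=4$ and $c\ge4$. Then $(\beta_0,\ldots,\beta_4)=(10,6,3,1,0)$ and $\tau=36$. The numbers $F(3,c,4)-\delta_{3,c,4}(k)$ for $1\le k\le11$ are
\[
0,\ 10,\ 16,\ 19,\ 20,\ 26,\ 29,\ 30,\ 32,\ 35,\ 36.
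\]

(2) Let $n\ge2$, $c\ge2n$ and $m\gg0$. Then every admissible type gives a value less than $3\beta_0$. Two types give the same value exactly when they have the same degree and their polynomials $\theta$ agree modulo $u^{n+1}$. So the only coincidences are those among $(n+1,n+1)$ and the types $[n+1,\ell]$. There are $n+1$ types $(s)$, $4n-2$ types $(s,t)$, and $\binom n2$ types $[s,\ell]$ with $s\le n$. Together with $0$, $3\beta_0$ and $\tau$, this gives $\nu=\binom n2+5n+2$.
\end{example}

\end{document}
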